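\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\one{\mathbf{1}}
\def\KM{\mathrm{KM}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\begin{center}
{\LARGE The limit problem for twin branching in nonlinear elasticity is not the Kohn--M\"uller model\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
The branching of twins in shape-memory alloys is usually described by the scalar
functional of Kohn and M\"uller. Chan and Conti showed that the planar two-well
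energy with $\SO(2)$ invariance has the same scaling. We prove that the rescaled
minimum of this energy converges as the surface energy tends to zero, and we
identify the limit problem. It is scalar, but it is not that of Kohn and
M\"uller: compressed twins can relax through a second, transversal family of
twins, and this couples them by a nonlocal term. The limit lies strictly below
the Kohn--M\"uller value for all elastic moduli. For the squared distance from
the wells the gap exceeds nine percent, however small the transformation strain.
We also prove that minimizers do branch: on average, the twin width grows as the
power $2/3$ of the distance from the boundary.
\end{minipage}
\end{center}

\section{Introduction}
Since the work of Ball and James \cite{BJ87,BJ92}, microstructure in shape-memory
alloys has been explained by minimizing a nonlinear elastic energy whose density
vanishes on finitely many orbits of the rotation group; see also \cite{Bh03}.
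This predicts the orientation and the volume fractions of twins. Their size, and
their refinement near a boundary, depend on interfacial energy. Kohn and M\"uller
\cite{KM92,KM94} explained the refinement using the scalar functional
\begin{equation}\label{eq:KM}
E_\KM[v]=Y\int_\Omega(\partial_1v)^2dx+\eps|\partial_2\partial_2v|(\Omega),
\qquad |\partial_2v|=\alpha \text{ a.e.},
\end{equation}
whose minimum under Dirichlet conditions is of order $\eps^{2/3}$. It arises from
elasticity by formally discarding rotations and the second component of the
deformation.

Chan and Conti \cite{CC} proved that the planar nonlinear problem, with rotations
included, also has minimal energy of order $\eps^{2/3}$. A scaling law does not
decide whether \eqref{eq:KM} is the correct effective model, nor whether minimizers
branch. We show here that the first question has a negative answer and the
second a positive one, and we derive the model that replaces \eqref{eq:KM}.

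We consider the functional
\begin{equation}\label{eq:E}
E^\eps[u,\Omega]=\int_\Omega W(Du)\,dx+\eps|D^2u|(\Omega),
\end{equation}
with the Euclidean norm on tensors. The wells are those called $K_1$ in \cite{CC},
\begin{equation}\label{eq:K}
U_\pm=\mat{1}{\pm\alpha}{0}{1},\qquad K=\SO(2)U_+\cup\SO(2)U_-,\qquad\alpha>0.
\end{equation}
The density $W:\R^{2\times2}\to\R$ is continuous, of class $C^2$ near $K$, and obeys
\begin{equation}\label{eq:W}
W(RF)=W(PFP)=W(F),\qquad \tfrac1c\dist^2(F,K)\le W(F)\le c\dist^2(F,K)
\end{equation}
for all $R\in\SO(2)$, where $P=\mathrm{diag}(1,-1)$ exchanges the two variants.
Let $J$ be the counterclockwise rotation by $\pi/2$. The quadratic form
$Q_\pm(X)=\frac12D^2W(U_\pm)[X,X]$ is nonnegative, has kernel $\R JU_\pm$, and
is positive definite on upper triangular matrices. Hence there are $Y,k>0$ and
$\nu\in\R$ such that
\begin{equation}\label{eq:q}
q(s,r)=\min_{b\in\R}Q_\pm\mat{s}{b}{0}{r}=Y\bigl(s^2+k(r+\nu s)^2\bigr).
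\end{equation}
By symmetry $q$ is the same for both wells, and the minimum is attained at
$b=\pm b_*(s,r)$ with $b_*$ linear. The constant $Y$ is the stiffness along the
twins when all other strains are free to relax, and we use this value in
\eqref{eq:KM}. For $W=\dist^2(\cdot,K)$ one computes $Y=1$, $\nu=0$ and
$k=1/(1+\alpha^2)$.

The effect missing from \eqref{eq:KM} comes from the second rank-one connection.
For $\chi\in\{+1,-1\}$ one has
\begin{equation}\label{eq:twin}
U_\chi+a_\chi\otimes e_1\in\SO(2)U_{-\chi},\qquad
a_\chi=-\frac{2\alpha}{1+\alpha^2}\begin{pmatrix}\alpha\\ \chi\end{pmatrix}.
\end{equation}
The first component of $a_\chi$ is negative. Vertical needles of the other
variant therefore \emph{shorten} a horizontal twin, to first order in their volume
fraction. This component is quadratic in $\alpha$ and disappears under geometric
linearization. In a branched pattern some twins are stretched and others are
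compressed, by strains of order $\eps^{1/3}$, and the compressed ones can use
needles to relax. The cost of the needles turns out to be concave in their
volume fraction, so it becomes negligible if they are concentrated in narrow
bands. Since twinning preserves area, a shortened twin also becomes thicker.
This is resisted by the clamped horizontal sides, and produces an elastic term
that couples all twins.

We now fix the setting and the limit problem. Let
\begin{equation}\label{eq:M}
\begin{split}
\Omega&=(0,L)\times(0,H),\\
\calM&=\{u\in W^{1,2}(\Omega;\R^2):Du\in BV(\Omega;\R^{2\times2}),\ u(x)=x\text{ on }\partial\Omega\}.
\end{split}
\end{equation}
For $T>0$ we use coordinates $(t,y)\in(0,1)\times(0,T)$ and write $\av{\cdot}$ for
the average over $y$. The set $\calA_T$ consists of the pairs
$(V,g)\in W^{1,2}\times L^2$ of scalar functions with
\[
|V_y|=1\text{ and }g\ge0\text{ a.e.},\qquad V(0,\cdot)=V(1,\cdot)=0 .
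\]
Here $V$ is the rescaled displacement and $g$ the shortening produced by needles.
The maximal intervals on which $V(t,\cdot)$ is affine are called \emph{layers}. Their
number is $N(t)=1+\frac12|D_yV_y(t,\cdot)|((0,T))$. We define
\begin{equation}\label{eq:f}
s=V_t+g,\qquad m=\av{g-\nu s},\qquad f=\av{s^2}+k\,m^2+\frac NT,
\end{equation}
and
\begin{equation}\label{eq:C}
C_*=\inf_{T>0}\,\inf_{\calA_T}\int_0^1f\,dt,\qquad
C_\KM=\inf_{T>0}\,\inf_{\calA_T}\int_0^1\Bigl(\av{V_t^2}+\frac NT\Bigr)dt .
\end{equation}
The unit of energy is
\[
\Theta_\eps=(4Y)^{1/3}\alpha^{4/3}\eps^{2/3}L^{1/3}H .
\]
With $h=(2\eps L^2/(\alpha Y))^{1/3}$ and $T=H/h$, the substitution
$v=\alpha hV(x_1/L,x_2/h)$ turns $E_\KM/\Theta_\eps$ into
$\int(\av{V_t^2}+(N-1)/T)dt$. Any competitor can be continued in $y$ by repeated
reflection. Thus the minimum of \eqref{eq:KM}, with $v=0$ on the vertical sides,
is $(C_\KM+o(1))\Theta_\eps$.

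The letter $c$ stands for positive constants that may depend on $\alpha$, $W$, $L$
and $H$, but not on $\eps$. We write $z_\pm=\max\{\pm z,0\}$, and $E^\eps[u,\omega]$
is the energy in a subset $\omega\subset\Omega$.

\begin{theorem}\label{th:limit}
Under the assumptions \eqref{eq:K}, \eqref{eq:W} and \eqref{eq:M},
\[
\lim_{\eps\to0}\ \frac1{\Theta_\eps}\inf_{u\in\calM}E^\eps[u,\Omega]=C_* .
\]
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:UB} with Lemma \ref{lem:LB} for $w=1$.
\end{proof}

\begin{theorem}\label{th:gap}
For all $k>0$ and $\nu\in\R$,
\[
0<C_*\le\Bigl(1-\frac1{2+2k(1-\nu)^2}\Bigr)^{1/3}C_\KM<\infty .
\]
In particular, for $W=\dist^2(\cdot,K)$ one has $C_*\le(3/4)^{1/3}C_\KM$ for every
$\alpha>0$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:gap} with the first estimate in Lemma \ref{lem:local}.
\end{proof}

The next result describes minimizers, and more generally all configurations that
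are optimal to leading order.

\begin{theorem}\label{th:min}
Under the assumptions of Theorem \ref{th:limit}, let $u_\eps\in\calM$ satisfy
$E^\eps[u_\eps,\Omega]/\Theta_\eps\to C_*$. Then the following holds.
\begin{enumerate}
\item[(i)] There is $c$, depending only on $k$ and $\nu$, such that for all
$\ell\in(0,L]$, with $\Omega_\ell=(0,\ell)\times(0,H)$,
\[
\frac1c\Bigl(\frac\ell L\Bigr)^{1/3}
\le\liminf_{\eps\to0}\frac{\eps|D^2u_\eps|(\Omega_\ell)}{\Theta_\eps}
\le\limsup_{\eps\to0}\frac{E^\eps[u_\eps,\Omega_\ell]}{\Theta_\eps}
\le c\Bigl(\frac\ell L\Bigr)^{1/3}.
\]
\item[(ii)] $\eps|D^2u_\eps|(\Omega)/\Theta_\eps\to\frac23C_*$.
\item[(iii)] For small $\eps$, the quantity
$\eps^{-1/3}\int_\Omega\dist^2(Du_\eps,\{U_+,U_-\})\,dx$ is bounded above and
bounded away from zero.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:min}.
\end{proof}

A horizontal interface costs $2\alpha\eps$ per unit length. Hence (i) says that the
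mean twin width within distance $\ell$ of the boundary is of order
$(\eps\ell^2/(\alpha Y))^{1/3}$, the law predicted by Kohn and M\"uller. By (iii),
the squared distance of the gradient from $\{U_+,U_-\}$ is of order $\eps^{1/3}$,
although its squared distance from $K$ is of order $\eps^{2/3}$. In the scalar
construction both are of order $\eps^{2/3}$. Rotations are thus essential in every
minimizer. We do not prove that needles are the only way of producing them.
The numbers $C_*$ and $C_\KM$ are characterized but not computed, and the case of a
single rank-one connection, also studied in \cite{CC}, is not treated.

We end the introduction with a review of related work. Scaling laws for twin
branching have been obtained for scalar models \cite{KM94,Zw}, in geometrically
linear elasticity \cite{CO,CDMZ}, recently on general domains \cite{CM}, and in
nonlinear elasticity \cite{CC}. Local energy bounds and asymptotic self-similarity
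of minimizers were proved by Conti \cite{Co} for \eqref{eq:KM}, and by Conti,
Diermeier, Koser and Zwicknagl \cite{CDKZ} for a geometrically linear model. Those
bounds reach smaller scales than Theorem \ref{th:min}(i), where $\ell$ is fixed as
$\eps\to0$. Information beyond scaling is available for scalar models in the
striped regime \cite{GM} and at low volume fraction \cite{CDZ}. For other branching
problems, Otto and Viehmann \cite{OV} characterized the limit energy of uniaxial
ferromagnets by a cell problem, and Conti, Goldman, Otto and Serfaty \cite{CGOS}
derived a limit model for superconductors. To our knowledge, no such result was
known for the nonlinear two-well energy. Other discrepancies between the linear
and nonlinear theories of martensite are discussed in \cite{Bh93,CZ}.

Several tools below are borrowed. Interpolation by tents and period doubling go
back to \cite{KM94}, and needles of small volume fraction were studied in \cite{Zw}.
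The use of the inextensibility of horizontal fibres on strips is from \cite{CC}.
Cell problems with reflections follow \cite{OV}, the blow-up of typical cells is in
the spirit of \cite{AM}, and local bounds by comparison follow \cite{Co}. The
variable $g$ plays the role of the slack in tension-field theory \cite{Pi}.

Section \ref{sec:UB} contains the constructions. Section \ref{sec:LB} contains the
lower bounds and the proof of Theorem \ref{th:min}.

\section{Upper bounds}\label{sec:UB}
Rescaling lengths and dividing the energy by $Y$, we assume from now on $L=Y=1$.
We set
\begin{equation}\label{eq:units}
h=(2\eps/\alpha)^{1/3},\qquad\gamma=\alpha h,\qquad\text{so that}\qquad
\Theta_\eps=\gamma^2H,\qquad 2\alpha\eps=\gamma^2h .
\end{equation}
We first show that the limit problem can be restricted to piecewise affine
competitors. This is done in a generality that also serves the lower bound. We
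then convert these competitors into deformations.

\subsection{Constructions in the limit problem}
In this subsection constants depend only on $k$ and $\nu$, unless stated otherwise.
We call $t$ time, and use \eqref{eq:f} on arbitrary time intervals. Clearly
\begin{equation}\label{eq:equiv}
\tfrac1c\bigl(\av{s^2}+\av g^2\bigr)\le f-N/T\le c\bigl(\av{s^2}+\av g^2\bigr).
\end{equation}
Even reflection across $y=T$ doubles $T$ and $N$ and leaves $f$ unchanged. If $(V,g)$
is admissible on $(0,\lambda)$ instead of $(0,1)$, then
$(\lambda^{-2/3}V,\lambda^{1/3}g)(\lambda t,\lambda^{2/3}y)$ is admissible on $(0,1)$.
Therefore
\begin{equation}\label{eq:scale}
\int_0^\lambda f\,dt\ge C_*\lambda^{1/3}.
\end{equation}
Piecewise affine will mean continuous and affine on each of finitely many
polygons. A \emph{sawtooth} is a piecewise affine function on $[0,T]$ with slopes $\pm1$.

\begin{lemma}[Interpolation]\label{lem:interp}
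Let $v^0,v^1$ be sawtooth functions with $N_0$ and $N_1$ layers, let $D=v^1-v^0$, and
let $I$ be an interval of length $\tau$. There is a piecewise affine $V$ on
$I\times[0,T]$, equal to $v^0$ and $v^1$ at the ends of $I$, with $|V_y|=1$ and
$|V_t|\le2\|D\|_\infty/\tau$, such that for $g=(V_t)_-$
\[
N\le4(N_0+N_1),\qquad\av{s^2}\le c\,\av{D_+^2}/\tau^2,\qquad\av g\le c\,\av{D_-}/\tau .
\]
\end{lemma}
\begin{proof}
Divide $[0,T]$ into at most $2(N_0+N_1)$ intervals $[y_j,y_{j+1}]$ on which $v^0$ and $v^1$
are affine and $D$ does not change sign. Let $\bar V$ pass, affinely in $t$, from $v^0$
to $\min\{v^0,v^1\}$ in the first half of $I$, and from there to $v^1$ in the second
half. For $y\in[y_j,y_{j+1}]$ set
\[
V(t,y)=\min\{\bar V(t,y_j)+y-y_j,\ \bar V(t,y_{j+1})+y_{j+1}-y\}.
\]
Since $|\bar V_y|\le1$, we have $V=\bar V$ at the points $y_j$ and at the ends of $I$. On
$[y_j,y_{j+1}]$ the derivative $V_t$ equals one of the two endpoint values of $\bar V_t$,
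and $\bar V_t$ is $-2D_-/\tau$ or $2D_+/\tau$. The estimates follow because a nonnegative
affine function on an interval is at most twice its mean.
\end{proof}

Let $Z_\sigma(y)=\dist(y,\sigma\Z)$ and $T\in\sigma\N$. We always write $\beta=\sigma^{3/2}$.
Prescribe $Z_{2^{-n}\sigma}$ at time $3^{-n}\beta$, and interpolate by Lemma
\ref{lem:interp}. This connects $0$ to $Z_\sigma$ in time $\beta$, with
\begin{equation}\label{eq:branch}
\int_0^\beta\Bigl(\av{V_t^2}+\frac NT\Bigr)dt
\le c\sigma^{1/2}\sum_{n\ge0}\Bigl(\frac{3^n}{4^n}+\frac{2^n}{3^n}\Bigr)\le c\sigma^{1/2}.
\end{equation}
A \emph{$\sigma$-pattern} on a compact interval $I$ is a pair $(V,g)$ on $I\times[0,T]$,
for some $T\in\sigma\N$, such that $V$ is piecewise affine, $|V_y|=1$, $V=Z_\sigma$ at
the initial time, $V=-Z_\sigma$ at the final time, and $g\ge0$ is bounded and measurable.
By \eqref{eq:branch}, a $\sigma$-pattern on $[\beta,1-\beta]$ can be completed, with $g=0$,
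to an element of $\calA_T$ at cost $c\sigma^{1/2}$.

\begin{lemma}[Stacking]\label{lem:stack}
Let $(V_i,g_i)$ be finitely many $\sigma$-patterns on $I$, and let $\lambda_i>0$ have sum
one. There is a sequence of $\sigma$-patterns on $I$, with $V=0$ for $y=0$, for which
$\av{s^2}$, $m$ and $N/T$ converge in $L^\infty(I)$ to the convex combinations, with
weights $\lambda_i$, of the corresponding quantities for $(V_i,g_i)$.
\end{lemma}
\begin{proof}
Continue $(V_i,g_i)$ to be even and $2T_i$-periodic in $y$, and restrict it to
$0\le y\le T_i'=2n_iT_i$. Truncate $V_i$ from above by $d(y)=\min\{y,T_i'-y\}$ and from
below by $-d(y)$, and set $g_i=0$ where the truncation is active. This acts only
within distance $\|V_i\|_\infty$ of $y=0$ and $y=T_i'$. It preserves $|V_y|=1$ and the
values $\pm Z_\sigma$, and changes $N$ by an amount bounded independently of $n_i$. The
truncated functions vanish at $y=0$ and $y=T'_i$, so they can be placed on top of each
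other. Let $n_i\to\infty$ with $T_i'/\sum_jT_j'\to\lambda_i$.
\end{proof}

In the lower bound $g$ will only be a measure. We therefore call
$(V,s)\in L^1\times L^2$ on $(0,1)\times(0,T)$ a \emph{weak cell} if $|V_y|=1$ a.e.,
$N\in L^1(0,1)$, and the extensions by zero satisfy $D_tV\le s$ in $\R\times(0,T)$. For a
weak cell and a continuous $w\ge0$ we put
\[
m=(1-\nu)\av s-D_t\av V,\qquad G_w=\int_0^1w\Bigl(\av{s^2}+\frac NT\Bigr)dt .
\]
For elements of $\calA_T$ this $m$ agrees with \eqref{eq:f}. The measure $\av s-D_t\av V$
is nonnegative and has mass $\int\av s\,dt$. Hence $m$ is a measure on $[0,1]$ of total
variation at most $cG_1^{1/2}$. On bounded sets of measures with support in a fixed
compact interval, weak-$*$ convergence is induced by the norm
$\|m\|_*=\sup\{\int\varphi\,dm:|\varphi|,|\varphi'|\le1\}$.

\begin{lemma}[Density]\label{lem:dens}
Let $(V,s)$ be a weak cell with $T\in\sigma\N$. Redefine $V$ as $Z_\sigma$ for $t<0$ and as
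$-Z_\sigma$ for $t>1$. There are $\sigma$-patterns $(V^n,g^n)$ on $[-1,2]$, with $V^n=V$ and
$g^n=0$ for $t\notin[-\frac1n,1+\frac1n]$, such that $V^n\to V$ and $N^n\to N$ in $L^1$,
$\av{s^n}\to\av s$ in distributions, and
\[
\limsup_{n\to\infty}\int w\av{(s^n)^2}\,dt\le\int w\av{s^2}\,dt
\quad\text{for all continuous }w\ge0 .
\]
\end{lemma}
\begin{proof}
The inequality $D_tV\le s$ is preserved because $Z_\sigma\ge0$. After discarding a null
set of times, each $V(t)=V(t,\cdot)$ is a sawtooth and
\begin{equation}\label{eq:onesided}
V(t'')-V(t')\le\int_{t'}^{t''}s\,dt\quad\text{a.e. in }(0,T),\text{ for }t'<t''.
\end{equation}
Let $l(t)>0$ be the length of the shortest layer of $V(t)$, and fix $\eta\in(0,1/2)$.
We call $[t,t+\tau]$ regular if $N(t+\tau)=N(t)$ and
$\|V(t+\tau)-V(t)\|_\infty\le\eta\,l(t)$. Translations act continuously on $N$ in
$L^1_{\rm loc}$ and on $V$ in $L^1_{\rm loc}(\R;C([0,T]))$. So the set of $t$ for which
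the interval is not regular has measure tending to zero with $\tau$.

Let $t_j=t_0+j\tau$ and $I_j=[t_j,t_{j+1}]$. Averaging over $t_0\in(0,\tau)$, and using the
equi-integrability of the translates of $N$ and $\av{s^2}$, we find $t_0=t_0(\tau)$ such
that, as $\tau\to0$,
\begin{align}
\sum_j\int_{I_j}\bigl(|N-N(t_j)|+\|V-V(t_j)\|_\infty+\|V(t_{j+1})-V(t_j)\|_\infty\bigr)dt&\to0,\label{eq:grid1}\\
\sum_{I_j\text{ not regular}}\int_{I_j}\bigl(\av{s^2}+N(t_j)+N(t_{j+1})\bigr)dt&\to0 .\label{eq:grid2}
\end{align}
We define $(V^\tau,g^\tau)$ on each $I_j$ by connecting $v^0=V(t_j)$ to $v^1=V(t_{j+1})$.

If $I_j$ is not regular we use Lemma \ref{lem:interp}. By \eqref{eq:onesided},
$\int_{I_j}\av{(s^\tau)^2}\le c\int_{I_j}\av{s^2}$. By \eqref{eq:grid2}, the total
contribution of these intervals to $\int(\av{(s^\tau)^2}+N^\tau)dt$ tends to zero, and so
does their total length.

Let $I_j$ be regular, and let the $i$-th layer of $v^0$ have length $l_i$ and slope
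$\chi_i$. Integrating $(v^1-v^0)'$ over this layer, we see that $v^1$ has slope $-\chi_i$
on a subset of measure at most $\eta\,l(t_j)$. In particular each layer contains points
where the two slopes agree. The $\chi_i$ alternate and the numbers of layers are equal,
so all such points of the $i$-th layer of $v^0$ lie in the $i$-th layer of $v^1$. The
intersection $\Lambda_i$ of these two layers thus has length at least $(1-\eta)l_i$, and
the $i$-th layer of $v^1$ has length at most $(1+2\eta)l_i$.

We write $v^0=\chi_iy+c_i^0$ and $v^1=\chi_iy+c_i^1$ in the respective layers, and
interpolate the constants affinely in $t$. The interfaces then move affinely and stay
ordered. In the $i$-th layer we let $s^\tau$ be the mean of $s$ over
$I_j\times\Lambda_i$. By \eqref{eq:onesided},
$g^\tau=s^\tau-(c_i^1-c_i^0)/\tau\ge0$. The complement of $\bigcup_i\Lambda_i$ has measure
at most $\eta T$. Jensen's and H\"older's inequalities give
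\[
\int_{I_j}\av{(s^\tau)^2}\le\frac{1+2\eta}{1-\eta}\int_{I_j}\av{s^2},\qquad
\Bigl|\int_{I_j}\av{s^\tau-s}\Bigr|\le c\eta^{1/2}\int_{I_j}\av{s^2}^{1/2},
\]
and $N^\tau=N(t_j)$ on $I_j$.

In both cases $|V^\tau_t|\le2\|v^1-v^0\|_\infty/\tau$. Hence \eqref{eq:grid1} and
\eqref{eq:grid2} yield $V^\tau\to V$ and $N^\tau\to N$ in $L^1$. It remains to let first
$\tau\to0$ and then $\eta\to0$.
\end{proof}

This controls $m$ only weakly, whereas $f$ is quadratic in $m$. We mollify $m$ by
stacking copies of a pattern that are shifted in time.

\begin{lemma}\label{lem:reg}
Let $w\ge0$ be continuous on $[0,1]$, and let $m_0\in L^2(0,1)$. Consider a sequence of
finite families of weak cells of the same height $T$, and denote by a bar the
arithmetic mean over a family. Assume that $\overline{G_1}$ is bounded, that
$\|\overline m-m_0\|_*\to0$, and that $\limsup\overline{G_w}\le G$. Then there are
$\sigma$-patterns on $[\beta,1-\beta]$, with $\sigma\to0$, such that
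\[
\limsup\int_\beta^{1-\beta}wf\,dt\le G+k\int_0^1wm_0^2\,dt .
\]
\end{lemma}
\begin{proof}
We extend $w$ by constants and $m_0$ by zero, and fix a small $\sigma$ with
$T\in\sigma\N$. Note that $\av{Z_\sigma}=\sigma/4$ and that $Z_\sigma$ has $2T/\sigma$ layers.
Lemma \ref{lem:dens} and a diagonal argument give a sequence of finite families of
$\sigma$-patterns, which are independent of $t$ and have $g=0$ outside
$[-\beta/2,1+\beta/2]$, such that
\[
\overline m\overset{*}{\rightharpoonup}m_1=m_0+\frac\sigma4(\delta_0+\delta_1),\qquad
\limsup\int_{-\beta}^{1+\beta}w\,\overline{\bigl(\av{s^2}+N/T\bigr)}\,dt\le G+c\|w\|_\infty\frac\beta\sigma .
\]
The same integral without $w$ is bounded independently of $\sigma$.

Let $\varphi_\beta$ be a standard mollifier supported in $(-\beta/2,\beta/2)$. Time shifts
of size less than $\beta/2$ of these patterns are still $\sigma$-patterns on
$[-\beta,1+\beta]$. We approximate the average over shifts, with density $\varphi_\beta$, by
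finite convex combinations, and apply Lemma \ref{lem:stack}. This gives a sequence of
single patterns with $m\to m_1*\varphi_\beta$ in $L^2$. The shifts change the weighted
integral above by an amount that tends to zero with $\sigma$, since $w$ is uniformly
continuous. Further, $\beta/\sigma=\sigma^{1/2}$ and
\[
\|m_1*\varphi_\beta-m_0\|_{L^2}\le\|m_0*\varphi_\beta-m_0\|_{L^2}+c\sigma\beta^{-1/2}\to0
\quad\text{as }\sigma\to0 .
\]
Finally we map $[-\beta,1+\beta]$ affinely onto $[\beta,1-\beta]$, and multiply $g$ by the
same factor as $V_t$. This changes $\int wf$ by $o(1)$ as $\sigma\to0$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{th:limit}}
We begin with a branched family of needles of volume fraction $\phi$.

\begin{lemma}\label{lem:needle}
Let $0<\phi\le1/2$, $0<2p\le l$ and $\omega=(0,p)\times(0,l)$. There are a piecewise affine
$\psi$ that vanishes outside $\omega$, and a set $\calN\subset\omega$ with
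$|\calN|\le\phi|\omega|$, such that $\xi=D\psi-(\one_\calN-\phi)e_1$ obeys
\[
\|\xi\|_{L^\infty(\omega)}\le c\phi,\qquad
\int_\omega|\xi|^2dx\le c\,\phi^2\frac{p^2}{l^2}|\omega|,\qquad|D^2\psi|(\R^2)\le cl .
\]
Further, $\psi(x_1,l/2)=\min\{(1-\phi)x_1,\phi(p-x_1)\}$ for $x_1\in[0,p]$. The constant
$c$ is absolute.
\end{lemma}
\begin{proof}
We define $\psi$ for $x_2\le l/2$ and reflect. Let $p_n=2^{-n}p$ and $z_n=3^{-n}l/2$, and
let $n_*$ be the largest $n$ with $p_n\le z_n$. Let $\zeta_n$ be $p_n$-periodic and equal
to $\min\{(1-\phi)x_1,\phi(p_n-x_1)\}$ on $[0,p_n]$. Then
$\zeta_{n+1}\le\zeta_n\le\zeta_{n+1}+\phi p_{n+1}$ and $0\le\zeta_n\le\phi p_n$. Therefore
\[
\psi=\begin{cases}
\min\Bigl\{\zeta_n(x_1),\ \zeta_{n+1}(x_1)+\phi p_{n+1}\dfrac{x_2-z_{n+1}}{z_n-z_{n+1}}\Bigr\},
&z_{n+1}\le x_2\le z_n,\ n<n_*,\\[2mm]
\min\{\zeta_{n_*}(x_1),\ \phi x_2\},&0\le x_2\le z_{n_*},
\end{cases}
\]
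is continuous and has the stated boundary values. Let
$\calN=\{\partial_1\psi=1-\phi\}$. Since $\partial_1\psi\ge-\phi$ has mean zero,
$|\calN|\le\phi|\omega|$.

In the $n$-th stripe $|\xi|\le c\phi p_n/z_n$. This includes the last stripe, where
$p_n/z_n>2/3$. Each of the $2^n$ periods of that stripe contains boundedly many affine
pieces, of perimeter at most $cz_n$, and $|D\psi|\le c$. We conclude by summing
$\sum_np_n^2/z_n\le cp^2/l$ and $\sum_n2^nz_n\le cl$.
\end{proof}

Optimizing in $p$ gives a cost proportional to $\phi^{2/3}$. The next lemma takes
advantage of this concavity. It concentrates $g$ in each of $M$ copies of a pattern at
different times, so that the average $\av g$ is essentially unchanged.

\begin{lemma}[Concentration]\label{lem:conc}
Let $(V,g)$ be a $\sigma$-pattern on $I\subset[0,1]$, and let $\eta>0$. There is $A>0$ such
that for every $M\in\N$ there is a $\sigma$-pattern $(\tilde V,\tilde g)$ on $I$, of some
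height $\tilde T$, with the following properties. One has $\tilde V=0$ for $y=0$,
$\int\tilde f\le\int f+\eta$ and $\tilde g\le AM$. The function $\tilde g$ vanishes
outside finitely many disjoint coordinate rectangles, of heights at least $1/A$ and
total area at most $\tilde T/M$. On each of them $\tilde g$ and $\tilde V_y$ are constant.
\end{lemma}
\begin{proof}
Up to finitely many times, $I$ is a union of open intervals in which $N$ is constant
and $V=\chi_iy+c_i(t)$ in the $i$-th layer, with $c_i$ affine. Replacing $g$ by its mean
over each layer preserves $m$ and does not increase $\av{s^2}$. The energy is continuous
in $g\in L^2$. At a cost $\eta/2$, we may therefore assume that there are finitely many
disjoint closed intervals $I'$, each inside one of the open ones, such that $g$ is a
constant $g_i$ in the $i$-th layer for $t\in I'$, and $g=0$ at all other times. Choose
$A$ so that $g\le A$ and all layers have length at least $2/A$ on the intervals $I'$.

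Divide each $I'$ into $nM$ equal parts. For $j=1,\dots,M$ let $S_j$ be the union of the
parts whose index is congruent to $j$ modulo $M$. For $t\in I'$ set
\[
c_i^j(t)=c_i(t)+g_i\int_{\min I'}^t(1-M\one_{S_j})\,dt',\qquad g_i^j=Mg_i\one_{S_j}(t).
\]
The differences $c_i^j-c_i$ are $O(1/n)$ and vanish at both ends of $I'$. For large $n$
the functions $\chi_iy+c_i^j(t)$ thus define a new pattern $(V^j,g^j)$, with the same $N$
and with interfaces displaced by $O(1/n)$. The value $(c_i^j)'+g_i^j=c_i'+g_i$ of $s$ in
each layer is unchanged. Hence, uniformly as $n\to\infty$,
\[
\av{(s^j)^2}\to\av{s^2},\qquad\av{s^j}\to\av s,\qquad\frac1M\sum_j\av{g^j}\to\av g .
\]
Fix $n$ large. The set $\{g^j>0\}$ has area at most $T/M$, and consists of finitely many
trapezoids, each within one layer. We exhaust these, up to an arbitrarily small area,
by narrow rectangles of height at least $1/A$, and set $g^j=0$ on the rest. Finally we
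stack the $M$ patterns with equal weights as in the proof of Lemma \ref{lem:stack},
setting $\tilde g=0$ also on the boundedly many rectangles that meet the truncated zones.
\end{proof}

\begin{lemma}\label{lem:UB}
$\displaystyle\limsup_{\eps\to0}\Theta_\eps^{-1}\inf_\calM E^\eps\le C_*$.
\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$. An element of $\calA_T$ with finite energy is a weak cell with
$m\in L^2$. Lemma \ref{lem:reg}, applied to a single such cell with $w=1$, gives a
$\sigma$-pattern on $[\beta,1-\beta]$ with $\sigma\le\eta^2$ and $\int f\le C_*+\eta$. We
apply Lemma \ref{lem:conc} with $M$ large, and call the result $(V,g)$. Thus
$\int f\le C_*+2\eta$. We continue $(V,g)$ to be even and $2T$-periodic in $y$, and write
$\chi=V_y$. Changing $h$ by a factor that tends to one, we may assume $H\in2hT\N$; then
\eqref{eq:units} holds up to factors $1+o(1)$. The symbols $O$ and $o$ refer to
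$\eps\to0$ with all other choices fixed.

\emph{The corrector.} Set
\[
r=-\nu s-m,\qquad B=\Bigl(\chi\bigl(b_*(s,r)-g/\alpha\bigr),\ r+g\Bigr).
\]
The component $B_1$ is odd in $y$, and $\av{B_2}=0$ by the definition of $m$. So $B$ has
mean zero over a period. Hence there is a smooth $\R^2$-valued function $\Phi(t,y)$,
$2T$-periodic in $y$, supported in $\beta<t<1-\beta$ and zero for $y=0$, such that the mean
square of $\Phi_y-B$ is at most $\eta^2$. The choice of $B$ ensures that
\begin{equation}\label{eq:X}
X=\mat{s}{B_1}{\chi g/\alpha}{B_2}=\mat{s}{\chi b_*(s,r)}{0}{r}+\frac{\chi g}\alpha JU_\chi
\end{equation}
satisfies $Q_\chi(X)=q(s,r)=s^2+km^2$.

\emph{The needles.} Under $x=(t,hy)$, each rectangle carrying $g$ becomes a rectangle in
$\Omega$ of height $l\ge h/A$. We divide it into columns of equal width
$p\in[\frac12hM^{-2/3},hM^{-2/3}]$. In each column we take $\psi$ from Lemma
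\ref{lem:needle} with
\[
\phi=\frac{1+\alpha^2}{2\alpha^2}\,\gamma g,\qquad\text{so that}\qquad
-\phi\,a_\chi=\gamma g\begin{pmatrix}1\\ \chi/\alpha\end{pmatrix}.
\]
This is possible for large $M$ and small $\eps$. Let $\Psi$ be the sum of $a_\chi\psi$ over
all columns and $\calN$ the union of the needle sets, and put $\xi=0$ outside the
columns. The columns have total area at most $H/M$. Therefore $|\calN|=O(\gamma)$,
$\xi=O(\gamma)$, and
\begin{equation}\label{eq:needlecost}
\int|\xi|^2dx\le cA^4M^{-1/3}\gamma^2,\qquad\eps|D^2\Psi|(\Omega)\le cM^{-1/3}\gamma^2 .
\end{equation}

\emph{The deformation.} In $\Omega'=(\beta,1-\beta)\times(0,H)$ we set
\[
u(x)=x+\gamma V(x_1,x_2/h)\,e_1+\gamma h\,\Phi(x_1,x_2/h)+\Psi(x).
\]
Then $u(x)=x$ for $x_2\in\{0,H\}$, and
\[
Du=U_\chi+\one_\calN\,a_\chi\otimes e_1+\gamma X+\gamma(\Phi_y-B)\otimes e_2+a_\chi\otimes\xi+O(h^2).
\]
On $\calN$ we have $W(Du)=O(\gamma^2)$ by \eqref{eq:twin}, which contributes $O(\gamma^3)$.
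Off $\calN$ we have $Du=U_\chi+O(\gamma)$, and we expand $W$ to second order. By
\eqref{eq:X}, \eqref{eq:needlecost} and the triangle inequality for $Q_\chi^{1/2}$,
\[
\limsup_{\eps\to0}\frac1{\Theta_\eps}\int_{\Omega'}W(Du)\,dx
\le\Bigl[\Bigl(\int_\beta^{1-\beta}(\av{s^2}+km^2)\,dt\Bigr)^{1/2}+c\eta+cA^2M^{-1/6}\Bigr]^2.
\]
The derivative $\partial_2\partial_2$ of $\gamma V(x_1,x_2/h)$ has total variation at most
$2\alpha Hh^{-1}\int(N/T)\,dt$. The other second derivatives of this term, and all
second derivatives of the term containing $\Phi$, have total variation $O(1)$. By
\eqref{eq:units} and \eqref{eq:needlecost},
\[
\limsup_{\eps\to0}\frac{\eps|D^2u|(\Omega')}{\Theta_\eps}\le\int_\beta^{1-\beta}\frac NT\,dt+cM^{-1/3}.
\]

\emph{The boundary layers.} For $x_1=\beta$ we have $u=x+\alpha Z_{h\sigma}(x_2)e_1$. Take
$\psi$ from Lemma \ref{lem:needle} with $\phi=1/2$, $p=h\sigma$ and $l=2\beta$, repeated
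periodically. Set $u(x)=x+2\alpha\psi(x_2,x_1)e_1$ for $x_1<\beta$, and
$u(x)=x-2\alpha\psi(x_2,1-x_1)e_1$ for $x_1>1-\beta$. Then $u\in\calM$. In these two regions
$\dist(Du,K)\le2\alpha|\xi|$, so their energy is at most
\[
c\Bigl(\frac{h^2\sigma^2}\beta+\frac{\eps\beta}{h\sigma}\Bigr)\le c\sigma^{1/2}\gamma^2\le c\eta\gamma^2 .
\]
The jumps of $Du$ across $x_1=\beta$ and $x_1=1-\beta$ cost $O(\eps)$. We add the three
estimates and let $M\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{th:gap}}
\begin{lemma}\label{lem:gap}
Let $\kappa=k(1-\nu)^2$ and $\vartheta=1-\frac1{2(1+\kappa)}$. Then
$C_*\le\vartheta^{1/3}C_\KM<\infty$.
\end{lemma}
\begin{proof}
Finiteness follows from \eqref{eq:branch} with $\beta=1/2$ and its time reversal. Let $V$
be a competitor for $C_\KM$, and write $E_{\rm el}=\int\av{V_t^2}dt$ and
$E_{\rm s}=\int(N/T)dt$. Subtracting $\av V$ does not increase these quantities, so we
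assume $\av V=0$. Reversing time if necessary, we also assume
$\int\av{(V_t)_-^2}dt\ge\frac12E_{\rm el}$.

Take $g=\lambda(V_t)_-$ with $\lambda=1/(1+\kappa)$. Then $\av s=\av g$, so
$km^2=\kappa\av g^2\le\kappa\lambda^2\av{(V_t)_-^2}$. Since
$(1-\lambda)^2+\kappa\lambda^2=1-\lambda$,
\[
\int_0^1(\av{s^2}+km^2)\,dt\le\int_0^1\bigl(\av{(V_t)_+^2}+(1-\lambda)\av{(V_t)_-^2}\bigr)dt\le\vartheta E_{\rm el}.
\]
The pair $\mu(V,g)(t,y/\mu)\in\calA_{\mu T}$ thus has energy at most
$\mu^2\vartheta E_{\rm el}+E_{\rm s}/\mu$. For $\mu=\vartheta^{-1/3}$ this equals
$\vartheta^{1/3}(E_{\rm el}+E_{\rm s})$.
\end{proof}

\section{Lower bounds}\label{sec:LB}
\subsection{General strategy}
We have to show that no mechanism beats the needles. Two facts are used. Horizontal
fibres have length one in both wells, so they can be shortened on average but not
stretched for free. The determinant is a null Lagrangian, so any shortening must be
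compensated by a vertical elastic strain. These give the terms $\av{s^2}$ and $km^2$,
respectively (Lemma \ref{lem:field}). We then cut $\Omega$ into horizontal strips of height
$hT$, approximate most of them by weak cells, and reassemble those with Lemma
\ref{lem:reg}. We include a weight $w(x_1)$, which will give the local bounds.

Let $u=u_\eps\in\calM$ be a sequence with $\eps\to0$ and $E^\eps[u,\Omega]\le c\gamma^2$. Put
\[
v=u-x,\qquad\rho=\dist(Du,K),\qquad s_\eps=\frac{|\partial_1u|-1}\gamma,\qquad
g_\eps=\frac{|\partial_1u|-\partial_1u_1}\gamma .
\]
Then $\|\rho\|_{L^2}\le c\gamma$, $|s_\eps|\le\rho/\gamma$, $g_\eps\ge0$ and
$\partial_1v_1=\gamma(s_\eps-g_\eps)$. By the boundary conditions, $g_\eps$ and $s_\eps$ have
the same integral over almost every horizontal line. Hence, for any union $S$ of
horizontal strips $(0,1)\times(z,z')$,
\begin{equation}\label{eq:L1}
\int_S(|s_\eps|+g_\eps)\,dx\le\frac2\gamma|S|^{1/2}\|\rho\|_{L^2(S)} .
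\end{equation}
A matrix $RU_\pm$ has first column $Re_1$, so
$\dist(Du,\{U_+,U_-\})\le c(\rho+|\partial_1u-e_1|)$. Since
$|\partial_1u-e_1|^2=\gamma^2s_\eps^2+2\gamma g_\eps$, we obtain
\begin{equation}\label{eq:rot}
2\gamma g_\eps\le\dist^2(Du,\{U_+,U_-\})\le c(\rho^2+\gamma g_\eps).
\end{equation}
Let $\Omega^*=\{\rho\le\gamma^{1/2}\}$ and $\hat s_\eps=s_\eps\one_{\Omega^*}$. For a strip
$S=(0,1)\times(z,z')$ and a continuous $w=w(x_1)\ge0$ we define
\[
G_w^\eps(S)=\frac1{|S|}\Bigl(\int_Sw\hat s_\eps^2\,dx+\frac\eps{\gamma^2}\int_Sw\,d|D^2u|\Bigr),\qquad
m^\eps(S)=\frac1{z'-z}\int_z^{z'}(g_\eps-\nu s_\eps)\,dx_2 .
\]
Finally, $\mu_\eps$ is the measure on $[0,1]$ given by
$\mu_\eps(I)=E^\eps[u,\Omega\cap(I\times\R)]/\Theta_\eps$.

\begin{lemma}\label{lem:field}
Along a subsequence there is $m_0\in L^2(0,1)$ such that $\|m^\eps(\Omega)-m_0\|_*\to0$ and,
for all continuous $w\ge0$,
\[
\liminf\int w\,d\mu_\eps\ge\liminf G_w^\eps(\Omega)+k\int_0^1wm_0^2\,dt .
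\]
\end{lemma}
\begin{proof}
On $\Omega^*$ we write $Du=R(U_\pm+X)$, where $R\in\SO(2)$ and $X$ is upper triangular with
$|X|\le c\rho$. Then $X_{11}=\gamma\hat s_\eps$. Let $\hat r_\eps=X_{22}/\gamma$ on $\Omega^*$ and
$\hat r_\eps=0$ elsewhere. By Taylor expansion and \eqref{eq:q}, uniformly in $\Omega$,
\begin{equation}\label{eq:taylor}
\gamma^{-2}W(Du)\ge(1-o(1))\bigl(\hat s_\eps^2+k(\hat r_\eps+\nu\hat s_\eps)^2\bigr).
\end{equation}
On $\Omega^*$ we have $|\det Du-1-\gamma(\hat s_\eps+\hat r_\eps)|\le c\rho^2$. Off $\Omega^*$
both $|\det Du-1|$ and $\gamma|s_\eps|$ are at most $c\gamma^{-1/2}\rho^2$. Hence
\begin{equation}\label{eq:det}
\frac{\det Du-1}\gamma-\hat s_\eps-\hat r_\eps\to0\quad\text{and}\quad
s_\eps-\hat s_\eps\to0\quad\text{in }L^1(\Omega).
\end{equation}
Let $\varphi=\varphi(x_1)\in C^1([0,1])$. Since $v\in W^{1,2}_0$ and
$\det Du=1+\operatorname{div}v+\det Dv$, integration by parts gives
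\[
\int_\Omega\varphi\,(\det Du-1)\,dx=\int_\Omega\varphi\,\partial_1v_1\,dx-\int_\Omega\varphi'\,v_1\,\partial_2v_2\,dx .
\]
As $v_1$ vanishes at both ends of each horizontal line,
$|v_1|\le\int_0^1(\partial_1v_1)_+dx_1\le\int_0^1\rho\,dx_1$. Thus $\|v_1\|_{L^2}\le c\gamma$. By
\eqref{eq:L1} and \eqref{eq:rot}, $\|\partial_2v_2\|_{L^2}\le c\gamma^{1/2}$. The last integral
is therefore $O(\gamma^{3/2})$. Dividing by $\gamma$ and using \eqref{eq:det}, we find
$\int\varphi(\hat r_\eps+g_\eps)\,dx\to0$.

Let $m_0$ be a weak $L^2$ limit of the $x_2$-averages of $-(\hat r_\eps+\nu\hat s_\eps)$. By
what we just proved and \eqref{eq:det}, $m^\eps(\Omega)\to m_0$ when tested with
$C^1([0,1])$. By \eqref{eq:L1} the convergence holds in $\|\cdot\|_*$. The inequality follows
from \eqref{eq:taylor}, Jensen's inequality and weak lower semicontinuity.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{th:limit}}
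For a continuous $w\ge0$ on $[0,1]$ let $C_w=\inf_T\inf_{\calA_T}\int_0^1wf\,dt$.

\begin{lemma}\label{lem:LB}
For every sequence as above, $\liminf\int w\,d\mu_\eps\ge C_w$. If in addition
$\int_\Omega g_\eps\,dx\to0$, then $\liminf\mu_\eps([0,1])\ge C_\KM$.
\end{lemma}
\begin{proof}
We pass to a subsequence that realizes the lower limit, for which Lemma
\ref{lem:field} holds and $G_w^\eps(\Omega)$ converges to some $G$. Fix $T,\Lambda,\eta>0$.
Divide $\Omega$ into horizontal strips of height $hT$ and a remainder of smaller height.
We call a strip $S$ good if $E^\eps[u,S]\le\Lambda\gamma^2|S|$.

We claim that, for small $\eps$, to every good strip $S$ there corresponds a weak cell of
height $T$ with
\begin{equation}\label{eq:claim}
G_{\tilde w}\le G_{\tilde w}^\eps(S)+\frac1T\int_0^1\tilde w\,dt+\eta\quad\text{for }\tilde w\in\{w,1\},
\qquad\|m-m^\eps(S)\|_*\le\eta .
\end{equation}
Otherwise there is a sequence of good strips $S=(0,1)\times(z_\eps,z_\eps+hT)$ for which no
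such cell exists. On $(0,1)\times(0,T)$ consider
\[
V_\eps(t,y)=\gamma^{-1}v_1(t,z_\eps+hy),
\]
and regard $s_\eps$, $\hat s_\eps$ and $g_\eps$ as functions of $(t,y)$. Then $V_\eps$
vanishes for $t\in\{0,1\}$ and $\partial_tV_\eps=s_\eps-g_\eps$. The functions $s_\eps$ are
bounded in $L^2$, and by \eqref{eq:L1} the $g_\eps$ are bounded in $L^1$. Since
$\partial_2u_1=\alpha\,\partial_yV_\eps$, \eqref{eq:rot} gives $|\partial_yV_\eps|\to1$ in $L^2$,
and \eqref{eq:units} gives
\begin{equation}\label{eq:surf}
\frac1{2T}\int\tilde w\,d|D_y\partial_yV_\eps|\le\frac\eps{\gamma^2|S|}\int_S\tilde w\,d|D^2u| .
\end{equation}
In particular $V_\eps$ is bounded in $W^{1,1}$. Along a subsequence, $V_\eps\to V$ in $L^1$
and $s_\eps\rightharpoonup s$ in $L^2$. The functions $\hat s_\eps$ differ from $s_\eps$ on
sets of vanishing measure, so they have the same weak limit.

For every $\theta>0$, functions on $(0,T)$ satisfy
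$\|\varphi'\|_{L^1}\le\theta|D\varphi'|((0,T))+c_\theta\|\varphi\|_{L^1}$. We apply this for
almost every $t$ to differences of the $V_\eps$, and use \eqref{eq:surf} with $\tilde w=1$.
It follows that $\partial_yV_\eps\to V_y$ in $L^1$, and hence $|V_y|=1$. Also $D_tV\le s$ in
$\R\times(0,T)$. By slicing \cite[Section 3.11]{AFP},
$\int\tilde w\,d|D_yV_y|=2\int\tilde w(N-1)\,dt$. Lower semicontinuity and \eqref{eq:surf} now
show that $(V,s)$ is a weak cell with
$G_{\tilde w}\le\liminf G^\eps_{\tilde w}(S)+T^{-1}\int\tilde w\,dt$. Finally
$m^\eps(S)=(1-\nu)\av{s_\eps}-\partial_t\av{V_\eps}$ is bounded in $L^1$ and converges to $m$
in $\|\cdot\|_*$. So $(V,s)$ satisfies \eqref{eq:claim} for small $\eps$ along the
subsequence, a contradiction.

Consider the family of weak cells associated with the good strips. The rest of $\Omega$
has area at most $c/\Lambda+hT$. By \eqref{eq:L1} it contributes at most
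$c(1/\Lambda+hT)^{1/2}$ to the $L^1$ norm of $m^\eps(\Omega)$. For large $\Lambda$ we obtain
\begin{align*}
\limsup\overline{G_w}&\le(1+c/\Lambda)\,G+\frac1T\int_0^1w\,dt+\eta,\\
\limsup\|\overline m-m_0\|_*&\le c\Lambda^{-1/2}+\eta,
\end{align*}
and $\overline{G_1}$ is bounded independently of $\Lambda$ and $\eta\le1$. We let
$\Lambda\to\infty$ and $\eta\to0$ along a diagonal sequence, apply Lemma \ref{lem:reg}, and
complete the resulting patterns by \eqref{eq:branch}. This gives
\[
C_w\le G+\frac1T\int_0^1w\,dt+k\int_0^1wm_0^2\,dt .
\]
Letting $T\to\infty$ and recalling Lemma \ref{lem:field} proves the first assertion.

For the second, take $w=1$. We also discard the strips on which the mean of $g_\eps$
exceeds $(\int_\Omega g_\eps dx)^{1/2}$; their total area tends to zero. The limits in the
compactness argument then satisfy $D_tV=s$ in $\R\times(0,T)$, so the cells in
\eqref{eq:claim} can be chosen with this property. Such a $V$ belongs to $W^{1,2}$ and
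vanishes for $t\in\{0,1\}$, and hence $G_1\ge C_\KM$. Therefore
$C_\KM\le(1+c/\Lambda)G+1/T+\eta$, and we conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{th:min}}\label{sec:min}
We first prove two local estimates for the limit problem.

\begin{lemma}\label{lem:local}
There is $c$, depending only on $k$ and $\nu$, such that for all $T>0$,
$(V,g)\in\calA_T$ and $\ell\in(0,1]$,
\[
\int_0^\ell f\,dt\ge\frac1c\ell^{1/3},\qquad
\int_{\ell/2}^1f\,dt+\frac14\int_0^\ell f\,dt\ge C_*-c\ell^{1/3}.
\]
\end{lemma}
\begin{proof}
We may assume that $F=\int_0^\ell f\,dt$ is finite. For $t\le\ell$ we have
$V(t)=\int_0^t(s-g)\,dt'$ with $g\ge0$, so \eqref{eq:equiv} gives
\begin{equation}\label{eq:slice}
\av{V(t)_+^2}+\av{V(t)_-}^2\le c\ell F .
\end{equation}
On a layer of length $l$ the integral of $|V|$ is at least $l^2/4$. Hence
$\av{|V|}\ge T/(4N)$. With \eqref{eq:slice} this yields
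$F\ge\int_0^\ell(N/T)dt\ge c^{-1}\ell^{1/2}F^{-1/2}$, which is the first estimate.

For the second, let $\Lambda\ge1$. After reflections we may assume
$T\ge(\Lambda\ell)^{2/3}$. Choose $\sigma$ within a factor two of $(\Lambda\ell)^{2/3}$ such that
$T\in\sigma\N$. Pick $t_0\in(\ell/2,\ell)$ with $N(t_0)/T\le2F/\ell$, and let
\[
\tilde v(y)=\min_{0\le j\le T/\sigma}\bigl(V(t_0,j\sigma)+|y-j\sigma|\bigr).
\]
This is a sawtooth with at most $2T/\sigma$ layers, and $|\tilde v-V(t_0)|\le\sigma$. We
replace the evolution on $(0,t_0)$ by three steps.

First we go from $0$ to $Z_\sigma$, at cost $c\sigma^{1/2}$ by \eqref{eq:branch}. Next we go
from $Z_\sigma$ to $\tilde v$ in time $\Lambda\ell$. By Lemma \ref{lem:interp} and
\eqref{eq:slice} this costs at most
\[
c\,\frac{\ell F+\sigma^2}{\Lambda\ell}+c\,\frac{\Lambda\ell}\sigma .
\]
Last we go from $\tilde v$ to $V(t_0)$ in time $\ell/\Lambda$, which by the same lemma costs
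at most
\[
c\,\frac{\Lambda\sigma^2}\ell+c\,\frac\ell\Lambda\Bigl(\frac1\sigma+\frac F\ell\Bigr).
\]
The sum is at most $cF/\Lambda+c_\Lambda\ell^{1/3}$, and we fix $\Lambda$ so that
$c/\Lambda\le1/4$. The new competitor has duration at least one. By \eqref{eq:scale} its
energy is at least $C_*$, which is the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
(i) Let $\mu$ be a weak-$*$ limit point of $\mu_\eps$, so that $\mu([0,1])=C_*$. Choose
continuous functions with $\one_{[0,\ell/4]}\le w_1\le\one_{[0,\ell/2]}$ and
$\one_{[0,\ell]}\le w_2\le\one_{[0,2\ell]}$ on $[0,1]$, and let $w=1-w_1+\frac14w_2$. By Lemma
\ref{lem:local}, $C_w\ge C_*-c\ell^{1/3}$. Lemma \ref{lem:LB} then gives
\[
\mu([0,\ell/4])\le\tfrac14\mu([0,2\ell])+c\ell^{1/3}\qquad\text{for all }\ell\in(0,1].
\]
Thus $\omega(z)=z^{-1/3}\mu([0,z])$ obeys $\omega(z)\le\frac12\omega(8z)+c$ for $z\le1/4$.
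It is bounded for $z\ge1/4$, and by iteration it is bounded for all $z>0$. This proves
the upper bound.

For the lower bound let $\lambda\ge1$, and choose a continuous $w$ with
$\one_{[0,\ell/2]}\le w\le\one_{[0,\ell)}$. We apply Lemma \ref{lem:LB} to the same maps
$u_\eps$, with $\lambda\eps$ in place of $\eps$. Since
$\Theta_{\lambda\eps}=\lambda^{2/3}\Theta_\eps$, the first estimate in Lemma \ref{lem:local} gives
\[
\liminf_{\eps\to0}\frac1{\Theta_\eps}\Bigl(\int_{\Omega_\ell}W(Du_\eps)\,dx+\lambda\eps|D^2u_\eps|(\Omega_\ell)\Bigr)
\ge\frac1c\lambda^{2/3}\ell^{1/3}.
\]
By the upper bound, the elastic term contributes at most $c\ell^{1/3}$. The assertion
follows by fixing $\lambda$ large, independently of $\ell$.

(ii) Let $S_*$ be a limit point of $\eps|D^2u_\eps|(\Omega)/\Theta_\eps$. Theorem
\ref{th:limit} with $\lambda\eps$ in place of $\eps$ gives
$C_*+(\lambda-1)S_*\ge C_*\lambda^{2/3}$ for all $\lambda>0$. Equality holds at $\lambda=1$, so
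$S_*=\frac23C_*$.

(iii) Recall that $\gamma$ is proportional to $\eps^{1/3}$. The upper bound follows from
\eqref{eq:L1} and \eqref{eq:rot}. If the lower bound failed, \eqref{eq:rot} would give
$\int_\Omega g_\eps\,dx\to0$ along a subsequence. Lemma \ref{lem:LB} would then imply
$C_*\ge C_\KM$, contradicting Theorem \ref{th:gap}.
\end{proof}

\end{document}
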